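# Murphy's law for coisotropic submanifolds, and the gap between formal and smooth deformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oh and Park showed that the formal deformations of a coisotropic submanifold are governed by an $L_\infty$-algebra. They are obstructed in general, and unobstructed when the second leafwise cohomology vanishes. Oh and Park asked whether formal unobstructedness implies smooth unobstructedness. We show that it does not, even when the second leafwise cohomology vanishes. We also show that every real algebraic germ is the moduli germ of a closed coisotropic submanifold. Up to one smooth factor, the smooth moduli germ can be any algebraic subgerm of the formal one.

## 1. Introduction

Let $Y$ be a closed coisotropic submanifold of a symplectic manifold, with induced two-form $\omega$ and null foliation $\mathcal F$. By Gotay [Go], every closed two-form of constant rank arises in this way, and $(Y,\omega)$ determines a neighbourhood of $Y$.

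### Previous results

Oh and Park [OP, Theorems 9.4, 10.1, 11.1] constructed an $L_\infty$-structure on the leafwise de Rham complex, canonical up to isomorphism, whose Maurer–Cartan equation describes the formal coisotropic deformations of $Y$. They deduced that if $H^2(\mathcal F)=0$, then every class in $H^1(\mathcal F)$ extends to a formal deformation [OP, Theorem 11.2].

Schätz and Zambon showed that small Maurer–Cartan elements are exactly the nearby smooth coisotropic submanifolds [SZ1], and that gauge equivalence is Hamiltonian equivalence [SZ2]. The construction extends to Poisson and Jacobi manifolds [CF, LOTV].

Obstructed examples were found by Zambon [Za], Oh–Park, and Kieserman [Ki]. In these examples the obstruction is detected by the quadratic Kuranishi map. Ruan [Ru] and Geudens [Ge] proved smooth unobstructedness for deformations that preserve the type of the foliation.

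Oh and Park raised three questions which, to my knowledge, have remained open.

1. Does formal unobstructedness imply smooth unobstructedness? This is the question following their Theorem 11.2.
2. Is the $L_\infty$-algebra formal [OP, §10]?
3. Is the space of coisotropic submanifolds locally path-connected [OP, §3]?

### New results

We answer all three negatively, and we strengthen "obstructed in general" to a universality theorem. In all our examples $Y$ is closed and connected, and $\omega$ has rank four.

**Theorem A.** *There is a coisotropic submanifold $Y$ with $H^2(\mathcal F)=0$ and a class in $H^1(\mathcal F)$, no representative of which is the initial velocity of a smooth path of coisotropic submanifolds.*

So the formal solutions given by [OP, Theorem 11.2] for this class all diverge in $C^\infty$, and none is the Taylor series of a smooth family.

Write $V(I)$ for the real zero set of an ideal $I$. The formal moduli ring and the smooth moduli germ, both modulo Hamiltonian isotopy, are defined in §2.2.

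**Theorem B.** *Let $I\subset J\subset(\xi_1,\dots,\xi_n)$ be ideals of $\mathbb R[\xi_1,\dots,\xi_n]$.*

*(a) There is a coisotropic submanifold with formal moduli ring $\mathbb R[[\xi]]/(I)$ and smooth moduli germ $(V(I),0)$.*

*(b) There is a coisotropic submanifold with formal moduli ring $\mathbb R[[\xi,\varepsilon]]/(I)$ and smooth moduli germ $(V(J)\times\mathbb R,0)$. Here $\varepsilon$ is one additional variable.*

For instance, take $I=0$ in (b). Then $H^1(\mathcal F)$ is finite-dimensional and the formal problem is unobstructed, while the smooth moduli germ has an arbitrary algebraic singularity.

Now take $n=1$ and $I=(\xi^d)$, $d\ge2$, in (a). Then the first obstruction occurs at order exactly $d$. For $d\geq3$ the $L_\infty$-algebra is not formal. Indeed, the deformation functor is invariant under quasi-isomorphism, and in a graded Lie algebra with zero differential every class that extends to second order extends to all orders.

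**Theorem C.** *There is a coisotropic submanifold $Y$ at which the space of coisotropic submanifolds, with the $C^\infty$ topology, is not locally connected.*

Theorem B is modelled on the universality theorems of Kapovich–Millson [KM] and Vakil [Va]. The gap between formal and smooth solutions is related to the failure of the naive inverse function theorem in Fréchet spaces [Ha]. The only deep analytic input is Herman's local conjugacy theorem.

## 2. Preliminaries

### 2.1 Two settings

Several arguments are carried out in two settings at once.

In the *smooth setting*, a deformation of a form, a map, or an action of a finitely generated group is an object of the same kind that is sufficiently $C^\infty$-close to it. Our constructions are continuous, and they give the undeformed output on the undeformed input.

In the *formal setting*, we fix a local Artin $\mathbb R$-algebra $R=\mathbb R\oplus\mathfrak m$. A deformation is an object with coefficients in $R$ that reduces to the given one modulo $\mathfrak m$. In coordinates, a deformation of a map $f$ is $f+w$, where $w$ has coefficients in $\mathfrak m$. Maps are composed by Taylor's formula, which is a finite sum. Inversion, flows, parallel transport and Moser's argument then work as usual.

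In both settings, two forms are *isotopic* if they differ by pullback under a deformation of the identity. Such a map is joined to the identity through maps of the same kind.

### 2.2 Moduli

Let $\omega$ have rank $2k$, and choose a complement $G$ to $T\mathcal F$. Gotay's model is a neighbourhood of the zero section in the annihilator $\pi:G^\circ\to Y$, with the form $\Omega=\pi^*\omega+d\theta$. Here $\theta$ is the tautological one-form. This differs from the convention of [OP] by $s\mapsto -s$.

A section $s$ is a one-form vanishing on $G$, and $s^*\Omega=\omega+ds$. Its graph is coisotropic exactly when
$$(\omega+ds)^{k+1}=0 .$$
For any deformation $\omega'$ of $\omega$, the equation $\omega'^{k+1}=0$ says that the Schur complement of $\omega'|_G$ vanishes. Thus $\ker\omega'$ is a complement to $G$, in both settings.

A smooth path $s_t$ of coisotropic sections is *Hamiltonian* if the graphs are moved by a Hamiltonian isotopy. Equivalently,
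$$\dot s_t=df_t+i_{X_t}(\omega+ds_t)\tag{1}$$
for some functions $f_t$ and vector fields $X_t$.

Formal coisotropic sections modulo Hamiltonian paths define a functor of $R$. It is the Maurer–Cartan functor of the Oh–Park algebra [OP, SZ1, SZ2]. The *formal moduli ring* is the complete local ring that pro-represents it, when one exists.

We say that the *smooth moduli germ* is $(S,0)$ if there is a continuous map $\kappa$ from a neighbourhood of $0$ in the space of coisotropic sections to $S$, such that:

- $\kappa$ has a continuous local right inverse $x\mapsto s_x$ with $s_0=0$;
- $\kappa$ is constant along Hamiltonian paths near $0$;
- every $s$ near $0$ is joined to $s_{\kappa(s)}$ by a Hamiltonian path that shrinks to $0$ as $s\to0$.

Let $\mathcal P$ be the set of deformations $\omega'$ of $\omega$ such that $\omega'-\omega$ is exact and $\omega'^{k+1}=0$.

**Lemma 1.** *Suppose $H^1(Y;\mathbb R)=0$. In both settings:*

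1. *Every $\omega'\in\mathcal P$ is isotopic to $\omega+ds$ for a coisotropic section $s$.*
2. *If $\omega+ds$ and $\omega+ds'$ in $\mathcal P$ are isotopic, then $s$ and $s'$ are joined by a Hamiltonian path of deformations of $0$.*
3. *Along a Hamiltonian path, the forms $\omega+ds_t$ at nearby times are isotopic.*

*Proof.* Let $\lambda$ be a deformation of the zero one-form. Put $\Omega_t=\Omega+(1-t)\,d\pi^*\lambda$, and let $\psi_t$ be the flow of the vector field defined by $i_{X_t}\Omega_t=\pi^*\lambda$. Then $\psi_1^*\Omega=\Omega+d\pi^*\lambda$. Hence $\psi_1(Y)$ is the graph of a section $s(\lambda)$, and $\omega+ds(\lambda)$ is isotopic to $\omega+d\lambda$. If $\lambda$ is already a section, then $X_t$ is vertical translation by $\lambda$, so $s(\lambda)=\lambda$.

For (1), apply this to the Hodge-theoretic primitive of $\omega'-\omega$.

For (2), Cartan's formula gives primitives $\lambda_t$ along the isotopy, with $\lambda_0=s$. Adding $t$ times a closed form, we arrange $\lambda_1=s'$. Put $s_t=s(\lambda_t)$. The forms $\omega+ds_t$ are generated by an isotopy, so $\dot s_t-i_{X_t}(\omega+ds_t)$ is closed for some $X_t$. It is exact because $H^1(Y;\mathbb R)=0$.

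For (3), apply $d$ to equation (1) and use Moser's argument. ∎

### 2.3 Diophantine translations

Let $T_\alpha$ denote translation by $\alpha$ on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. The vector $\alpha$ is *Diophantine* if $\operatorname{dist}(n\cdot\alpha,\mathbb Z)\ge C|n|^{-\tau}$ for some $C,\tau>0$ and all $n\in\mathbb Z^d\setminus0$. Then $w\mapsto w\circ T_\alpha-w$ is bijective on smooth functions of mean zero, also with smooth parameters.

**Herman's theorem** [He, Annexe]. *If $\alpha$ is Diophantine, every diffeomorphism $f$ that is $C^\infty$-close to $T_\alpha$ can be written as $f=T_\lambda\,\eta\, T_\alpha\,\eta^{-1}$. The pair $(\lambda,\eta)$ depends continuously on $f$ and equals $(0,\mathrm{id})$ at $f=T_\alpha$.*

The formal version follows by induction on the powers of $\mathfrak m$, because every smooth function is a constant plus a function $w\circ T_\alpha-w$.

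Let $\sigma$ be a constant symplectic form on $\mathbb T^d$. The *mean displacement* of a symplectic deformation $f$ of a translation is the average of $\tilde f-\mathrm{id}$, where $\tilde f$ is the nearby lift to $\mathbb R^d$. It is additive under composition. It is constant along Hamiltonian isotopies, since Hamiltonian vector fields have mean zero.

The symplectic use of Herman's theorem in the next lemma goes back to Banyaga [Ba].

**Lemma 2.** *Let $\alpha$ be Diophantine. The following hold in both settings.*

1. *A symplectic deformation $f$ of $T_\alpha$ with mean displacement $\alpha$ is conjugate to $T_\alpha$ by a symplectic deformation of the identity. A symplectic deformation of the identity that commutes with $f$ and has mean displacement zero is the identity.*
2. *Let $\Lambda\rtimes H$ act on $\mathbb T^d$, with $\Lambda$ and $H$ finitely generated. Suppose that $\Lambda$ is abelian and acts by translations, with some $\delta\in\Lambda$ acting by $T_\alpha$. Suppose that $H$ acts by linear symplectic maps, with a central element $\iota$ acting by $-1$. Consider a symplectic deformation of the action in which $\delta$ keeps its mean displacement. It is conjugate, by a unique symplectic deformation of the identity, to one in which $\Lambda$ acts by translations and the action of $H$ is undeformed.*

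*Proof.* We use one observation. If a map $\varphi$ conjugates $T_\alpha$ to a translation, then $D\varphi$ is $T_\alpha$-invariant, hence constant, so $\varphi$ is affine.

(1) Write $f=T_\lambda\eta T_\alpha\eta^{-1}$. Since $\eta T_\alpha\eta^{-1}$ is symplectic, $\eta^*\sigma$ is $T_\alpha$-invariant. It is therefore constant, and it equals $\sigma$ because the two are cohomologous. Comparing mean displacements gives $\lambda=0$. The second assertion follows from the observation.

(2) By (1), assume that $\delta$ acts by $T_\alpha$. The observation shows first that $\Lambda$ acts by translations, and then that $H$ acts affinely. The linear parts are unchanged, since they are the induced maps on homology. Conjugating by a translation makes $\iota$ act by $-1$. The generators of $H$ commute with $-1$, so their translation parts vanish.

A conjugacy between two such normalized actions commutes with $T_\alpha$ and with $-1$. Being a deformation of the identity, it is the identity. ∎

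### 2.4 Suspensions

Let $M$ be a closed connected manifold with fundamental group $\Gamma$, and let $\rho_0$ be a symplectic action of $\Gamma$ on a closed manifold $(F,\sigma)$. The *suspension* $(\tilde M\times F)/\Gamma$ carries the closed two-form induced by $\sigma$. Its leaves are the images of the sets $\tilde M\times\{\mathrm{pt}\}$.

Leafwise forms are forms on $M$ with values in the local system $C^\infty(F)$. The Poincaré lemma with parameters therefore gives
$$H^*(\mathcal F)=H^*(M;C^\infty(F)).$$

Take $G$ tangent to the fibres, and let $s_t$ be a smooth path of coisotropic sections with $s_0=0$. The kernel of $\omega+ds_t$ is a flat connection, with holonomy $\rho_t:\Gamma\to\mathrm{Symp}(F,\sigma)$. Over a path in $M$ with parameter $\tau$, the form is $\sigma+d(H_t\,d\tau)$, so parallel transport is the Hamiltonian flow of $\pm H_t$.

Consequently each $t\mapsto\rho_t(\gamma)$ is a Hamiltonian isotopy, and
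$$\dot\rho_0(\gamma)\circ\rho_0(\gamma)^{-1}=X_{u(\gamma)}.\tag{2}$$
Here $u:\Gamma\to C^\infty(F)$ is the cocycle obtained by integrating $\pm\dot s_0$ along paths, and $X_f$ is the Hamiltonian vector field of $f$. Conjugating $\rho_t$ by a Hamiltonian flow changes $u$ by an arbitrary coboundary.

Throughout, $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$.

## 3. Proof of Theorem A

We build a suspension in which a smooth deformation would solve a linear equation on $\mathbb T^2$. That equation has many power series solutions in a small parameter, but only constant smooth solutions when the parameter is nonzero.

### 3.1 The linear equation

The matrices $\begin{pmatrix}2&1\\1&1\end{pmatrix}$ and $\begin{pmatrix}1&1\\1&2\end{pmatrix}$ are symmetric and hyperbolic, and their four eigenlines are distinct. So there is $\beta>0$ such that, for each $n\in\mathbb R^2$, both eigencomponents of $n$ have length at least $\beta|n|$ for one of the two matrices.

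Let $A,B$ be sufficiently high powers of these matrices. Then for every $n$ there is $C\in\{A,B\}$ with
$$|C^jn|\ge2^{|j|}|n|\qquad\text{for all }j\in\mathbb Z.\tag{3}$$

**Lemma 3.** *Let $\epsilon_1,\epsilon_2\in\mathbb C$ have the same modulus $\epsilon\in(0,1)$. If $v,v'\in C^\infty(\mathbb T^2,\mathbb C)$ satisfy*
$$v-\epsilon_1\,v\circ A=v'-\epsilon_2\,v'\circ B,$$
*then $v$ is constant.*

*Proof.* Call the common value $w$. Fix $n\in\mathbb Z^2\setminus0$, and suppose that (3) holds with $C=A$. We have $\hat w(n)=\hat v(n)-\epsilon_1\hat v(A^{-1}n)$, so
$$\sum_{j\in\mathbb Z}\epsilon_1^{\,j}\,\hat w(A^{-j}n)=0.$$
The sum telescopes, and it converges absolutely by (3) and the rapid decay of $\hat v$. If (3) holds with $C=B$, we get the same identity for $B$ and $\epsilon_2$ by using $v'$.

Put $\|w\|_s=\sup_{n\ne0}|n|^s|\hat w(n)|$, which is finite for every $s$. Isolating the term $j=0$ gives
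$$\|w\|_s\le\|w\|_s\sum_{j\neq0}(\epsilon^{-1}2^{-s})^{|j|}.$$
For large $s$ the sum is less than $1$, so $w$ is constant. Then $v=\sum_{j\ge0}\epsilon_1^{\,j}\,w\circ A^j$ is constant. ∎

### 3.2 The example

Let $H$ be the product of the free group on $a,b,e$ with a group $\langle\iota\rangle$ of order two. Map it to $SL_2(\mathbb Z)$ by
$$a\mapsto A,\quad b\mapsto B,\quad e\mapsto1,\quad\iota\mapsto-1.$$
It acts by left multiplication on the additive group $\Lambda$ of integer $2\times2$ matrices. Hence it acts on the central extension $\tilde\Lambda=\Lambda\times\bigwedge^2\Lambda$, with product
$$(l,m)(l',m')=(l+l',\,m+m'+l\wedge l').$$

Put $\Gamma_1=\tilde\Lambda\rtimes H$, and fix a Diophantine $\alpha\in\mathbb R^2$. The group $\Gamma_1$ acts on $\mathbb T^2$, with $H$ acting linearly and $(l,m)$ acting by $T_{l\alpha}$. The element $\delta=(\mathrm{Id},0)$ acts by $T_\alpha$.

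Adjoin two generators $h,g'$ and one relation:
$$\Gamma'=\big\langle\,\Gamma_1,h,g'\ \big|\ g\,[g^a,e]=g'\,[(g')^b,e]\,\big\rangle,\qquad\text{where } g=[h,e].\tag{4}$$
Let $\Gamma=\Gamma'\times\langle z\rangle$, where $z$ has order three.

Let $F=\mathbb T^2\times S^2$ with the sum of the area forms. We use coordinates $x=(x_1,x_2)$ on $\mathbb T^2$ and $(\zeta,x_3)\in\mathbb C\times\mathbb R$ on the unit sphere. Define $\rho_0$ as follows: $\Gamma_1$ acts on the first factor, $h$ and $g'$ act trivially, and $z$ acts by $\zeta\mapsto e^{2\pi i/3}\zeta$.

The group $\Gamma_1$ is an iterated extension of finite groups and finitely generated free groups. It therefore has a classifying space with finite skeleta. Let $K_0$ be the $3$-skeleton. Let $K$ be obtained from $K_0$ by attaching circles for $h,g'$ and a $2$-cell for the relation (4).

Embed a finite simplicial $3$-complex homotopy equivalent to $K$ in $\mathbb R^8$, and let $M'$ be the boundary of a smooth regular neighbourhood. The neighbourhood is obtained from $M'$ by attaching handles of index at least five. So $M'\to K$ induces isomorphisms on $\pi_1$, and on $H^1$ and $H^2$ with any local coefficients.

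Put $M=M'\times(S^3/\mathbb Z_3)$, where the second factor is a lens space. Let $Y$ be the suspension of $\rho_0$ over $M$.

### 3.3 Vanishing of $H^2(\mathcal F)$

There is a subnormal series
$$\langle\delta\rangle\ \lhd\ \langle\delta\rangle\times\textstyle\bigwedge^2\Lambda\ \lhd\ \tilde\Lambda\ \lhd\ \Gamma_1 .$$
Applying the Hochschild–Serre spectral sequence three times gives
$$H^*(\Gamma_1;W)=0\quad\text{for every module }W\text{ on which }\delta-1\text{ is bijective}.\tag{5}$$

Next we show that $H_2(\Gamma_1;\mathbb R)=0$. The group $\tilde\Lambda$ is a lattice in the free two-step nilpotent Lie group on $\Lambda\otimes\mathbb R$. By Nomizu's theorem [No], its real homology is that of the Lie algebra. Its first homology is the degree one part of the free Lie algebra on $\Lambda\otimes\mathbb R$. By Hopf's formula, its second homology is the degree three part. The element $\iota$ acts by $-1$ on both. Hence $\tilde\Lambda\rtimes\langle\iota\rangle$ has no real homology in degrees one and two. The quotient of $\Gamma_1$ by this subgroup is free, so $H_2(\Gamma_1;\mathbb R)=0$.

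Let $V$ be the space of $z$-invariant smooth functions on $F$. It is the direct sum of two $\Gamma_1$-modules. The first consists of the functions with mean zero on every $\mathbb T^2\times\{\mathrm{pt}\}$, and (5) applies to it. The second consists of the functions independent of $x$, and is a trivial module. Therefore $H^2(\Gamma_1;V)=0$.

The cochain complex of the pair $(K,K_0\vee S^1_h)$ is $V\to V$. Its differential is the Fox derivative of the relator with respect to $g'$. The commutator $[(g')^b,e]$ contributes zero, because both entries act trivially. So the differential is $\pm\mathrm{id}$, and the complex is acyclic.

Taking $z$-invariants on the finite cover $M'\times S^3$, we conclude that
$$H^2(\mathcal F)=H^2(M';V)=H^2(K;V)=H^2(K_0;V)=H^2(\Gamma_1;V)=0.$$

### 3.4 The class that does not integrate

Define a cocycle $u:\Gamma\to V$ by
$$u(e)=x_3,\qquad u(h)=\sin(2\pi x_1)\operatorname{Re}\zeta^3,$$
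and $u=0$ on $\tilde\Lambda,a,b,\iota,g',z$. On $\Gamma_1$, this is the exponent sum of $e$ times an invariant function. It vanishes on both sides of (4), since a cocycle vanishes on commutators of elements that act trivially. So $u$ is well defined.

Suppose that a representative of the corresponding class in $H^1(\mathcal F)$ is tangent to a smooth path of coisotropic sections. By §2.4 we obtain actions $\rho_t$ satisfying (2) with this $u$. We derive a contradiction in four steps.

**Step 1: we may assume $\rho_t(z)=\rho_0(z)$.** Consider the Hamiltonian vector field
$$X_t=\tfrac13\sum_{j=0}^2\dot\rho_t(z^j)\circ\rho_t(z^j)^{-1}.$$
Averaging the cocycle identity gives $\dot\rho_t(z)\circ\rho_t(z)^{-1}=X_t-\rho_t(z)_*X_t$. So conjugation by the flow of $X_t$ makes $\rho_t(z)$ constant. Since $X_0=0$, equation (2) is preserved.

**Step 2: pass to jets.** Every $\rho_t(\gamma)$ now commutes with $\rho_0(z)$. It therefore preserves the component $\mathbb T^2\times\{(0,1)\}$ of the fixed set of $z$. By equivariance, near this component it has the form
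$$(x,\zeta)\mapsto\big(f_\gamma(x)+O(|\zeta|^2),\ \ \mu_\gamma(x)\zeta+v_\gamma(x)\bar\zeta^2+O(|\zeta|^3)\big).$$
Since it is symplectic, $f_\gamma$ preserves area and $|\mu_\gamma|=1$. The isotopy $t\mapsto f_\gamma$ is Hamiltonian, being the restriction of a Hamiltonian isotopy to an invariant symplectic submanifold.

Triples $(f,\mu,v)$ with $|\mu|=1$ form a group under
$$(f_1,\mu_1,v_1)(f_2,\mu_2,v_2)=\big(f_1f_2,\ (\mu_1\circ f_2)\mu_2,\ (\mu_1\circ f_2)v_2+(v_1\circ f_2)\bar\mu_2^{\,2}\big),$$
and $\gamma\mapsto(f_\gamma,\mu_\gamma,v_\gamma)$ is a homomorphism. The elements $\langle v\rangle=(\mathrm{id},1,v)$ form an abelian normal subgroup, and
$$\langle v\rangle^{(f,\mu,*)}=\langle\bar\mu^3\,v\circ f\rangle.\tag{6}$$

The function $u(e)$ generates rotation of the sphere at unit speed. The commutator $\rho_t(g)$ equals $\mathrm{id}\pm t^2X_{\{u(h),u(e)\}}+O(t^3)$ in $C^\infty$, and
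$$\{u(h),u(e)\}=\pm3\sin(2\pi x_1)\operatorname{Im}\zeta^3.$$
Hence, for a constant $C\ne0$,
$$\mu_e=\exp\big(\pm it+O(t^2)\big),\qquad v_g=Ct^2\sin(2\pi x_1)+O(t^3).\tag{7}$$
Fix a small $t\ne0$. By (7), the function $|v_g|$ is not constant.

**Step 3: normalize $\Gamma_1$.** The maps $f_\gamma$, for $\gamma\in\tilde\Lambda$, have their original mean displacements. By Lemma 2(1), the central subgroup $\bigwedge^2\Lambda$ acts trivially on $\mathbb T^2$. By Lemma 2(2), after a conjugation the maps $f_\gamma$, for $\gamma\in\Gamma_1$, are the original affine maps.

Write $\mu_\gamma=e^{i\theta_\gamma}$, with logarithms chosen by continuity from $t=0$. Then $\theta$ is a real cocycle on $\Gamma_1$. By (5), its mean-zero part is a coboundary. A further conjugation by a triple $(\mathrm{id},e^{i\varphi},0)$ therefore makes $\mu_\gamma$ constant for all $\gamma\in\Gamma_1$.

In particular $f_a=A$, $f_b=B$ and $f_e=\mathrm{id}$. Since $f_e=\mathrm{id}$, these conjugations have not changed the values of $\mu_e$. By (7), the constant $\epsilon=1-\bar\mu_e^{\,3}$ satisfies $0<|\epsilon|<1$.

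**Step 4: use the relation.** In the quotient group of pairs $(f,\mu)$, the image $(\mathrm{id},\mu_e)$ of $e$ is central. Thus $g=[h,e]$ has trivial image there, and by (4) so does $g'$. Their triples are therefore $\langle v\rangle$ and $\langle v'\rangle$ for some $v,v'$. By (6), the relation (4) becomes
$$v-\epsilon\,\bar\mu_a^{\,3}\,v\circ A=v'-\epsilon\,\bar\mu_b^{\,3}\,v'\circ B.$$
Lemma 3 shows that $v$ is constant.

By (6), undoing the conjugations of Step 3 changes $|v|$ only by composition with a diffeomorphism. So $|v_g|$ is constant, contradicting Step 2. This proves Theorem A. ∎

## 4. Proof of Theorem B

We give the proof of (b). Part (a) is obtained by omitting the generators $\mathsf u,\mathsf v_\nu$ below.

The ideal $I$ will be imposed by the cohomology class of the two-form. The ideal $J$ will be imposed by a difference equation that is always solvable formally.

### 4.1 Encoding the ideal $I$

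Fix a Diophantine $\alpha\in\mathbb R^4$ and a number $\vartheta$ with $\cos2\pi\vartheta=1/4$. The number $\vartheta$ is irrational, because $2\cos2\pi\vartheta$ is not an algebraic integer.

Choose a list of polynomials $c_1(\xi),\dots,c_N(\xi)$ with these properties:

- The first five are the constants $\alpha_1,\dots,\alpha_4,\vartheta$, and the next $n$ are $\xi_1,\dots,\xi_n$.
- Each later entry is a real constant, or the sum or product of two earlier entries.
- The list contains chosen generators of $I$, and generators $c_{i(1)}(\xi),\dots,c_{i(m)}(\xi)$ of $J$.

Put $c^0=c(0)$. In the space of matrices $(z_{ij})_{0\le i,j\le N}$, let $Z$ be the common kernel of the following integer linear forms:

- $z_{00}$, and $z_{i0}-z_{0i}$ for every $i$;
- $z_{i0}$, whenever entry $i$ is a constant or a chosen generator of $I$;
- $z_{k0}-z_{i0}-z_{j0}$, whenever entry $k$ was defined as the sum of entries $i,j$;
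- $z_{k0}-z_{ij}$, whenever entry $k$ was defined as their product.

For vectors $c,c'$ of length $N$, set $c_0=c'_0=1$ and $c\otimes c'=(c_ic'_j)_{0\le i,j\le N}$. Then, over $\mathbb R$ or over $R$,
$$c\otimes c'-c^0\otimes c^0\in Z\iff c=c'=c(\xi)\ \text{ for a unique zero }\xi\text{ of }I.\tag{8}$$
Also, every element of $Z$ satisfies
$$z_{i0}=z_{0i}=0\qquad(0\le i\le5).\tag{9}$$

### 4.2 The group and its standard actions

Let $F=\mathbb T^2_x\times\mathbb T^2_y$ with $\sigma=dx_1\wedge dy_1+dx_2\wedge dy_2$. Let $H=GL_2(\mathbb Z)$ act by $L(x,y)=(Lx,L^{-T}y)$, and put $\iota=-1\in H$.

Let $\Lambda=(\mathbb Z^2\oplus\mathbb Z^2)^N$, with this action of $H$ on each of the $N$ summands. Write its elements as $l=(l_i,l_i')_{i=1}^N$. Let $\tau_{i,j}$ be the element whose only nonzero entry is $l_i=e_j$, the $j$-th basis vector. Define $\tau'_{i,j}$ likewise by $l'_i=e_j$. Let $U\in H$ be the map $(x_1,x_2)\mapsto(x_1+x_2,x_2)$.

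Define $\Gamma$ by adjoining to $\Lambda\rtimes H$ generators $\mathsf u,\mathsf v_1,\dots,\mathsf v_m$, which we call *shear generators*. Each is required to commute with $\iota$, $\tau'_{5,1}$ and $\tau'_{5,2}$. We also impose
$$\mathsf u^{\tau_{5,2}}=\mathsf u,\qquad(\mathsf u^{\tau})^2(\mathsf u^{\tau^{-1}})^2=\mathsf u\qquad(\tau=\tau_{5,1}),\tag{10}$$
$$\mathsf v_\nu^2\,(\mathsf v_\nu^{U})^{-5}(\mathsf v_\nu^{U\tau})^2(\mathsf v_\nu^{U\tau^{-1}})^2=\mathsf u^2\qquad(\tau=\tau_{i(\nu),2}).\tag{11}$$
This group is finitely presented.

For a function $u$ on $\mathbb T^2_x$, the shear $S_u(x,y)=(x,y+\nabla u(x))$ is symplectic. We have
$$S_uS_v=S_{u+v},\qquad S_u^{\,L}=S_{u\circ L},\qquad S_u^{\,T_{(w,w')}}=S_{u\circ T_w}.$$

Call an action of $\Gamma$ *standard* if it has the following form:

- $H$ acts as above.
- $l\in\Lambda$ acts by translation by $(\sum c_il_i,\sum c'_il'_i)$, where $c_i=c_i'=c_i^0$ for $1\le i\le5$.
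- $\mathsf u$ and $\mathsf v_\nu$ act by $S_u$ and $S_{v_\nu}$, where $u$ and $v_\nu$ are even functions of mean zero.

In a standard action, $\delta=\tau_{1,1}\tau_{2,2}\tau'_{3,1}\tau'_{4,2}$ acts by $T_\alpha$.

The first relation in (10) says that $u$ depends only on $x_1$. The second says that its frequencies $j$ satisfy $4\cos2\pi j\vartheta=1$, that is, $j=\pm1$. Thus (10) is equivalent to
$$u=(1+\varepsilon)\cos2\pi x_1$$
for a scalar $\varepsilon$. Relation (11) is equivalent to
$$2v-D_b(v\circ U)=2u,\qquad D_bw=5w-2\,w\circ T_{be_2}-2\,w\circ T_{-be_2},\tag{12}$$
with $v=v_\nu$ and $b=c_{i(\nu)}$.

Since $c^0_{i(\nu)}=0$, we obtain a standard action $\rho_0$ by taking $c=c'=c^0$, $\varepsilon=0$, and every $v_\nu$ equal to
$$v^0=\sum_{j\ge0}2^{-j}\cos2\pi(x_1+jx_2).$$

**Lemma 4.** *Let $(b,\varepsilon)$ be a deformation of $(0,0)$. In the formal setting, (12) has exactly one solution. In the smooth setting, (12) has a solution near $v^0$ if and only if $b=0$, and then the only solution is $(1+\varepsilon)v^0$. These solutions are even and have mean zero.*

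*Proof.* For $b=0$ the operator is $v\mapsto2v-v\circ U$. It is invertible on $C^\infty(\mathbb T^2)$ by the geometric series, because
$$\|v\circ U^j\|_{C^s}\le C_s(1+j)^s\|v\|_{C^s}.$$
In the formal setting the operator is invertible modulo $\mathfrak m$, hence invertible. It preserves means and commutes with $x\mapsto-x$, so the solution is even with mean zero.

Now let $b\ne0$ be small and real, and let $v$ be a solution. Write $v_j$ for the coefficient of $e^{2\pi i(x_1+jx_2)}$ in $v$. For $j\geq1$, equation (12) gives
$$v_j=\tfrac12\,\big|2-e^{2\pi ijb}\big|^2\,v_{j-1}.$$
If $v$ is near $v^0$, then $v_0\neq0$.

If $b$ is rational with denominator $d\ge2$, the product of $d$ consecutive factors is $(2^d-1)^2/2^d>1$. If $b$ is irrational, equidistribution gives
$$\frac1j\log|v_j|\ \longrightarrow\ \int_0^1\log\Big(\tfrac12\big|2-e^{2\pi it}\big|^2\Big)\,dt=\log2 .$$
In both cases the Fourier coefficients of $v$ are unbounded, which is impossible. ∎

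### 4.3 The manifold

Choose a closed connected manifold $M$ with fundamental group $\Gamma$, and let $(P,\omega_P)$ be the suspension of $\rho_0$. Standard actions lift to $\mathbb R^4$, so $\pi_1P=\mathbb Z^4\rtimes\Gamma$. Write $(l_0,l_0')$ for the coordinates on the fibre lattice $\mathbb Z^4$.

We have $H^1(P;\mathbb R)=0$. Indeed, a homomorphism $\pi_1P\to\mathbb R$ kills $H$, which is generated by torsion. It kills $\mathbb Z^4\times\Lambda$, which $\iota$ inverts. It then kills the shear generators by (10) and (11).

For $0\le i,j\le N$, extend the coordinates $l_i$ and $l'_j$ by zero on $H$ and on the shear generators. This gives cocycles on $\pi_1P$ with values in the two mutually dual modules $\mathbb Z^2$. Let $\beta_i,\beta_j'$ be their classes in twisted first cohomology, and put
$$e_{ij}=\langle\beta_i\cup\beta'_j\rangle\in H^2(P;\mathbb Z).$$
On the two-torus defined by two elements $\lambda,\mu\in\mathbb Z^4\times\Lambda$, the class $e_{ij}$ takes the value
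$$l_i(\lambda)\cdot l'_j(\mu)-l_i(\mu)\cdot l'_j(\lambda).\tag{13}$$
So the $e_{ij}$ are linearly independent over $\mathbb R$. We use them to regard $Z$ as a rational subspace of $H^2(P;\mathbb R)$.

Let $p:Y\to P$ be a principal $\mathbb T^r$-bundle whose Euler classes form a basis of $Z$, and put $\omega=p^*\omega_P$. The five-term exact sequence of this bundle gives
$$H^1(Y;\mathbb R)=0,\qquad\ker\big(p^*:H^2(P;\mathbb R)\to H^2(Y;\mathbb R)\big)=Z.\tag{14}$$
By Lemma 1, it remains to classify $\mathcal P$ up to isotopy. Lemmas 5–8 hold in both settings.

### 4.4 From actions to forms

Cover $M$ by finitely many convex balls $W_i$. We shrink them slightly when necessary, without changing the nerve.

The suspension has local projections $\Phi_i^0:P|_{W_i}\to F$ with $\Phi^0_i=\rho_0(\gamma_{ij})\Phi^0_j$. We may assume that $\gamma_{ij}=1$ on a maximal tree of the nerve. These conditions and the cocycle relations give a presentation of $\Gamma$.

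Let $\rho$ be a symplectic deformation of $\rho_0$. There are deformations $\Phi_i$ of $\Phi_i^0$ with
$$\Phi_i=\rho(\gamma_{ij})\Phi_j.$$
To see this, construct them successively. The earlier maps prescribe $\Phi_i$ consistently over an open subset of $W_i$. After shrinking, we extend it by cutting off the $\mathbb R^4$-valued difference $\Phi_i-\Phi_i^0$.

The forms $\Phi_i^*\sigma$ glue to a closed deformation $\omega_\rho$ of $\omega_P$ with $\omega_\rho^3=0$.

**Lemma 5.** *If $p^*\omega_\rho$ and $p^*\omega_{\rho'}$ are isotopic, then $\rho$ and $\rho'$ are conjugate by a symplectic deformation of the identity.*

*Proof.* Let $\psi^*p^*\omega_\rho=p^*\omega_{\rho'}$. Over each slightly shrunk ball, the submersions $\Phi_i\,p\,\psi$ and $\Phi'_i\,p$ pull $\sigma$ back to the same form, so they have the same kernel. The second has connected fibres. Hence $\Phi_i\,p\,\psi=\eta_i\,\Phi_i'\,p$ for a symplectic deformation $\eta_i$ of the identity.

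On overlaps, $\rho(\gamma_{ij})\eta_j=\eta_i\rho'(\gamma_{ij})$. The edges of the tree show that all the $\eta_i$ are equal. ∎

**Lemma 6.** *If $\rho$ is standard, then $[\omega_\rho]=\sum_{i,j=0}^Nc_ic'_j\,e_{ij}$.*

*Proof.* Write $\Phi_i=(X_i,X_i')$ for the $x$ and $y$ components. Each $\rho(\gamma_{ij})$ is an affine map followed by a shear $S_{u_{ij}}$, with $u_{ij}$ of mean zero. The cocycle relation gives
$$u_{ik}(X_i)=u_{ij}(X_i)+u_{jk}(X_j).$$

Take a partition of unity $\chi_k$ subordinate to the cover, and set
$$X_i''=X_i'-\sum_k\chi_k\,(\nabla u_{ik})(X_i).$$
The maps $(X_i,X_i'')$ are related by the affine parts of the transitions alone. So $dX$ and $dX''$ are closed one-forms with values in the two flat bundles. Their classes are the translation parts of the affine monodromy, namely $\sum c_i\beta_i$ and $\sum c'_j\beta'_j$.

By the symmetry of Hessians,
$$\omega_\rho-\langle dX\wedge dX''\rangle=d\Big(\sum_ku_{ik}(X_i)\,d\chi_k\Big).$$
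The one-form in parentheses is independent of $i$, because $\sum_k d\chi_k=0$. So the difference is exact, and the formula follows. ∎

### 4.5 From forms to actions

The main point is to show that the torus fibres of $p$ persist inside the leaves of every $\omega'\in\mathcal P$. Let $\Lambda_5\subset\Lambda$ be the sum of the first five summands.

**Lemma 7.** *For every $\omega'\in\mathcal P$ there is a symplectic deformation $\rho$ of $\rho_0$ such that $\omega'$ is isotopic to $p^*\omega_\rho$, and the elements of $\Lambda_5$ keep their mean displacements. One may replace $\rho$ by any conjugate under a symplectic deformation of the identity.*

*Proof.* Let $l$ be $\delta$ or a basis element of $\Lambda_5$, represented by a based loop in $M$. The pullback of $P$ to this loop is the mapping torus of a translation, which we identify with $F\times S^1$. By (9) and (13), the classes in $Z$ vanish on it. Its integral cohomology is torsion-free, so the pullback of $Y$ is $F\times S^1\times\mathbb T^r$. We choose these trivializations to agree over the base point.

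By Moser's argument and isotopy extension, we may assume that $\omega'=\sigma$ on the base slice $F$. On $F\times S^1\times\mathbb T^r$, the kernel of $\omega'$ is a flat connection over $S^1\times\mathbb T^r$. Its holonomy is generated by $r+1$ commuting symplectic maps of $F$.

Let $f$ be the holonomy around one coordinate circle, and write $w=(x,y)$. Integrating along the characteristic lines over that circle gives
$$\int_F(\tilde f-\mathrm{id})\,\sigma^2=\int_{F\times S^1}dw\wedge\omega'^2 .$$
The right side depends only on $[\omega']=[\omega]$. So all $r+1$ mean displacements are unchanged. In particular they are zero for the $r$ circles of $\mathbb T^r$.

Take $l=\delta$. Lemma 2(1) now shows that the holonomy along $\mathbb T^r$ is trivial.

Over each ball, $Y$ is $W_i\times\mathbb T^r\times F$, and $\ker\omega'$ is a flat connection over $W_i\times\mathbb T^r$. If its holonomy is trivial, then parallel transport and Moser's argument give a deformation $\Psi_i$ of $\Phi_i^0\,p$ with $\omega'=\Psi_i^*\sigma$.

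Conversely, the existence of such a map over a single point of $W_i$ forces trivial holonomy. Indeed, the map is constant on leaves and is a diffeomorphism on each slice $F$. Triviality therefore propagates through overlaps, and we obtain $\Psi_i$ for every $i$.

The fibres of $\Psi_j$ over $W_i\cap W_j$ are connected. Hence $\Psi_i=g_{ij}\Psi_j$, where $g_{ij}$ is a symplectic deformation of $\rho_0(\gamma_{ij})$. The $g_{ij}$ form a cocycle. Modify the $\Psi_i$ so that $g_{ij}=\mathrm{id}$ on the tree. Then $g_{ij}=\rho(\gamma_{ij})$ for an action $\rho$.

This action is the holonomy of $\omega'$, so $\Lambda_5$ keeps its mean displacements. Composing all the $\Psi_i$ with one symplectic deformation of the identity conjugates $\rho$.

Finally, define $p':Y\to P$ over $M$ by $\Phi_i\,p'=\Psi_i$. This is a deformation of $p$, and $p'^*\omega_\rho=\omega'$. Fix a connection on $p$, and lift the short geodesic from $p(y)$ to $p'(y)$ horizontally, starting at $y$. The endpoint defines a deformation $\psi$ of the identity with $p'=p\,\psi$. Thus $\omega'=\psi^*p^*\omega_\rho$. ∎

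**Lemma 8.** *A symplectic deformation of $\rho_0$ in which $\Lambda_5$ keeps its mean displacements is conjugate to exactly one standard action by a symplectic deformation of the identity.*

*Proof.* By Lemma 2(2), a unique conjugation makes $H$ undeformed and makes $\Lambda$ act by translations. The translation vectors define an $H$-equivariant homomorphism from $\Lambda$ to $\mathbb R^4$, or to $R^4$ in the formal setting.

The representations $L$ and $L^{-T}$ of $GL_2(\mathbb Z)$ are absolutely irreducible and have different characters. By Schur's lemma, the homomorphism is therefore $(\sum c_il_i,\sum c_i'l_i')$ for some $c,c'$. The hypothesis on $\Lambda_5$ gives $c_i=c'_i=c_i^0$ for $i\le5$.

A shear generator commutes with the $y$-translations by $\vartheta\mathbb Z^2$, which are dense. So it acts by
$$(x,y)\mapsto(x+a(x),\,y+b(x)).$$
It preserves $\sigma$ and $\partial_{y_j}$, hence also $dx_j$. Thus $a$ is constant, and then $b\cdot dx$ is closed. Commutation with $\iota$ makes $a$ and $b$ odd. So $a=0$, and $b$ has mean zero. Therefore $b$ is the gradient of an even function of mean zero. ∎

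### 4.6 Conclusion

By Lemmas 5, 7 and 8, isotopy classes in $\mathcal P$ correspond bijectively to standard deformations $\rho$ of $\rho_0$ with $p^*[\omega_\rho]=[\omega]$. By Lemma 6, (14) and (8), this cohomological condition says exactly that $c=c'=c(\xi)$ for a zero $\xi$ of $I$. The remaining data are $\varepsilon$ and the functions $v_\nu$.

*Formal setting.* By Lemma 4, the $v_\nu$ exist and are unique. So the moduli functor is, naturally in $R$,
$$R\longmapsto\{(\xi,\varepsilon)\in\mathfrak m^{n+1}:\ f(\xi)=0\text{ for all }f\in I\}.$$
It is pro-represented by $\mathbb R[[\xi,\varepsilon]]/(I)$.

*Smooth setting.* By Lemma 4, the $v_\nu$ exist near $v^0$ exactly when every $c_{i(\nu)}(\xi)$ vanishes, that is, when $\xi\in V(J)$. They are then unique.

The constructions above give a continuous map $\kappa:s\mapsto(\xi,\varepsilon)$ to $V(J)\times\mathbb R$. They also give a continuous right inverse, through $\rho\mapsto p^*\omega_\rho$ and Lemma 1(1). By Lemma 1(3), $\kappa$ is locally constant, hence constant, along Hamiltonian paths. Lemma 1(2) provides the small Hamiltonian path from $s$ to $s_{\kappa(s)}$. This proves (b).

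Without the shear generators, $\xi$ is the only parameter in either setting, and $I$ is the only constraint. This proves (a). ∎

## 5. Proof of Theorem C

Use the construction of §4 with $n=m=1$ and $I=J=0$, so that $c_{i(1)}$ is the constant $0$. Add one more shear generator $\mathsf w$, with the same commutation relations as the others and with
$$\mathsf w^{\tau}\,\mathsf w^{\tau^{-1}}=\mathsf v_1^2\qquad(\tau=\tau_{6,2}).$$
In $\rho_0$, let $\mathsf w$ act by $S_{v^0}$.

The new relation kills $\mathsf w$ in real first homology, so §§4.3–4.5 apply unchanged. Thus $\xi=c_6$ is a continuous function on a neighbourhood $\mathcal U$ of $0$ in the space of coisotropic sections. In a standard action, the new relation reads
$$w\circ T_{\xi e_2}+w\circ T_{-\xi e_2}=2(1+\varepsilon)\,v^0.\tag{15}$$

The left side multiplies the Fourier mode $(1,j)$ by $2\cos2\pi j\xi$. That mode occurs in $v^0$ for every $j\geq0$. So on $\mathcal U$ the function $\xi$ omits all the values $1/(4j)$, $j\ge1$.

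Now let $\xi=1/d$ with $d$ odd, and let $\varepsilon=0$. We have $|\cos(2\pi j/d)|\ge\sin(\pi/2d)\ge1/d$ for all $j$, and $\cos(2\pi j/d)\ge1/2$ for $0\le j\le d/6$. Hence
$$|\cos(2\pi j/d)|^{-1}\le2+6j\qquad(j\ge0),$$
uniformly in $d$. The functions
$$w_d=\sum_{j\ge0}\frac{2^{-j}}{\cos(2\pi j/d)}\,\cos2\pi(x_1+jx_2)$$
solve (15), and they converge to $v^0$ in $C^\infty$ by dominated convergence.

They give coisotropic sections $s_d\to0$ with $\xi(s_d)=1/d$. Since $\xi$ omits the value $1/(4d)$, the section $s_d$ does not lie in the connected component of $0$ in $\mathcal U$. So $\mathcal U$ contains no connected neighbourhood of $0$. ∎
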